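\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,bm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\rd}{\mathrm{d}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Cov}{\mathrm{Cov}}

\title{The critical scale for minimaxity under the half-Cauchy prior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maruyama and Matsuda (2024) proved that the Bayes estimator of a $p$-variate normal mean under the half-Cauchy prior of unit scale is minimax for $p\geq7$. We treat all dimensions and all scales. No scale gives minimaxity when $p\leq4$. For each $p\geq5$ there is a critical scale $s_p$ such that the estimator is minimax if and only if the scale is at least $s_p$. We show that $s_5>1$, that $s_p<1$ for $p\geq6$, and that $s_p=(2/e)^{p/2+o(p)}$, and we identify the correction term. Beta priors on the shrinkage coefficient have a similar threshold. The main tool is a comparison theorem for maximum risks.
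\end{abstract}

\section{Introduction}
We work with the hierarchical model
\[
y\mid\beta\sim\mathcal N_p(\beta,I_p),\qquad
\beta\mid\lambda\sim\mathcal N_p(0,\lambda^2I_p),\qquad
\pi(\lambda)\propto\frac{1}{s^2+\lambda^2}\quad(\lambda>0),
\]
in which $\lambda$ has the half-Cauchy prior of scale $s>0$ \citep{Gelman,PS}. For the shrinkage coefficient $\kappa=1/(1+\lambda^2)$, this prior reads
\begin{equation}\label{hc}
\pi(\kappa)\propto\frac{\kappa^{-1/2}(1-\kappa)^{-1/2}}{1+c\kappa},\qquad c=s^2-1.
\end{equation}
Under the loss $\|\hat\beta-\beta\|^2$, the Bayes estimator is $\hat\beta=(1-\E[\kappa\mid y])y$. It is minimax exactly when its risk never exceeds $p$.

For $s=1$, \citet{PS} gave numerical evidence of minimaxity, and \citet{MM24} proved it for $p\geq7$ using interval arithmetic. The sufficient conditions of \citet{FSW} and \citet{MM23} do not cover \eqref{hc}. The scale matters even when the prior is fixed: if $y$ has covariance $\sigma^2I_p$, as a sample mean does, then $s$ is in effect replaced by $s/\sigma$. Our main result describes the set of all pairs $(p,s)$ that give minimaxity.

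\begin{theorem}\label{thm:main}
Consider the Bayes estimator under the prior \eqref{hc}.
\begin{enumerate}
\item If $p\leq4$, it is not minimax for any $s$.
\item If $p\geq5$, there is $s_p\in(0,\infty)$ such that it is minimax if and only if $s\geq s_p$.
\item We have $3/2<s_5^2\leq12$, and $s_p<1$ for every $p\geq6$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:asy}
As $p\to\infty$,
\begin{equation}\label{asy}
\log\frac1{s_p}=\frac{1-\log2}{2}\,p+\sqrt{\frac{3p}{8}\Bigl(\log\frac{e^2p}{48\pi}+o(1)\Bigr)}.
\end{equation}
\end{theorem}

The choice $s=1$ recovers the theorem of \citet{MM24}, now without computer verification, and settles the remaining dimensions. A sufficiently wide half-Cauchy prior works already for $p=5$, the dimension in which the proper Bayes minimax estimators of \citet{Straw} begin. We do not obtain a closed form for $s_p$, nor do we prove that $s_p$ decreases with $p$.

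Our method also applies to the possibly improper prior
\begin{equation}\label{beta}
\pi(\kappa)=\kappa^{a-1}(1-\kappa)^{b-1},\qquad a>-p/2,\quad b>0.
\end{equation}
For this family, sufficient conditions for minimaxity are due to \citet{Straw}, \citet{Berger} and \citet{Faith} when $b\geq1$, and to \citet{M98} and \citet{MM24} when $b<1$. Theorem \ref{thm:beta} shows that there is an exact threshold in $b$.

The paper is arranged as follows. Section \ref{sec:sure} sets up the estimators and their risks. Section \ref{sec:comp} proves the comparison theorem, which says that the maximum risk cannot increase with $b$, or with $s$ in a suitable range. It concerns the risk itself and needs no sign condition on Stein's unbiased estimate. Differentiating the risk along a path of estimators is in the spirit of \citet{Kubo}, and the sign-change arguments are those of total positivity \citep{Karlin}. Sections \ref{sec:main} and \ref{sec:asy} prove Theorems \ref{thm:main} and \ref{thm:asy}. The lemmas are proved in the Appendix.

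\section{The estimators and their risk functions}\label{sec:sure}
Both priors have the form $\kappa^{a-1}h(\kappa)$ with $h(0)=1$, where $a=1/2$ in \eqref{hc}. Put $q=p/2+a$ and $w=\|y\|^2/2$. The posterior density of $\kappa$ is proportional to $\kappa^{q-1}h(\kappa)e^{-w\kappa}$, and $\E_w$, $\Cov_w$ refer to it. We write $\E_\beta$ for expectation over $Y\sim\mathcal N_p(\beta,I_p)$, and $W=\|Y\|^2/2$. Define the following functions of $w$:
\[
g=\E_w[\kappa],\qquad u=1-g,\qquad \phi=wg,\qquad \psi=wu,\qquad \delta=wu'/g.
\]
Then $\hat\beta=uy$, $u'=\Cov_w(\kappa,\kappa)>0$ and $w\phi'=\phi(1-\delta)$. By the identity of \citet{Stein}, the risk is
\begin{equation}\label{risk}
R(\beta)=p-2\E_\beta[F(W)],\qquad F=pg-wg^2-2wu'=g\Delta,\qquad \Delta=p-\phi-2\delta.
\end{equation}
Two other useful forms are
\begin{equation}\label{wF}
wF=\phi(p-2-\phi)+2w\phi'=p\phi+\phi^2-2w^2\E_w[\kappa^2].
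\end{equation}
With $p$ and $a$ fixed, let $t$ stand for $c$ in \eqref{hc} and for $b$ in \eqref{beta}, and write $R_t$ for the risk.

\begin{lemma}\label{lem:tail}
\begin{enumerate}
\item $R_t(\beta)$ is jointly continuous, and it tends to $p$ as $\|\beta\|\to\infty$, locally uniformly in $t$.
\item Minimaxity fails if $q>p-2$. It also fails if $q=p-2$ and $h(\kappa)=1+h_k\kappa^k+O(\kappa^{k+1})$ with $k\geq1$ and $h_k>0$.
\item If $q<p-2$ and $R_{t_0}(\beta)<p$ for all $\beta$, then minimaxity holds for all $t$ near $t_0$.
\item Minimaxity fails if $s$, or $b$, is small enough.
\end{enumerate}
\end{lemma}
For the proof, see Appendix \ref{app:tail}.

\section{Comparison of maximum risks}\label{sec:comp}
Let $M(t)=\sup_\beta R_t(\beta)$, so that $M(t)\geq p$.

\begin{theorem}\label{thm:comp}
Let $t_0<t_1$. Assume either that the prior is \eqref{beta}, or that it is \eqref{hc} with $p\geq5$ and $t_1\leq11$. If $M(t_1)>p$, then $M(t_0)>M(t_1)$. In particular, minimaxity at $t_0$ implies minimaxity at $t_1$.
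\end{theorem}

\begin{proof}
By Part 1 of Lemma \ref{lem:tail}, $R_t(\beta)$ attains its maximum over $[t_0,t_1]\times\mathbb R^p$, and this maximum exceeds $p$. Let $(t,\beta)$ be any maximizer. It is enough to show that $\partial_tR_t(\beta)<0$, because this forces $t=t_0$.

For a smooth function $\omega$ such that $\omega$ and $\omega'$ have polynomial growth, put
\begin{equation}\label{pair}
\langle\omega\rangle=\E_\beta\bigl[\omega(W)\{Y^\top\beta/2-\psi(W)\}\bigr]
=\E_\beta\bigl[(\phi-p/2)\omega-W\omega'\bigr].
\end{equation}
The second equality is Stein's identity. Let $T=-\partial_t\log h$, which is $-\log(1-\kappa)$ for \eqref{beta} and $\kappa/(1+c\kappa)$ for \eqref{hc}. Then $\dot u=\partial_tu=\Cov_w(\kappa,T)$ is positive and bounded, and
\[
\partial_tR_t(\beta)=2\E_\beta[\dot u\,Y^\top(uY-\beta)]=-4\langle\dot u\rangle.
\]

Let $\eta(w)=\E_\beta[Y^\top\beta/2\mid W=w]$. By Part 1 of Lemma \ref{lem:tp} below, $\eta/w$ is nonincreasing with limit $0$, whereas $\psi/w=u$ is increasing. So $\eta-\psi$ changes sign at most once, from positive to negative. Suppose that we find $\omega>0$ such that
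\begin{equation}\label{goal}
\langle\omega\rangle>0\quad\text{and}\quad\dot u/\omega\ \text{is nonincreasing}.
\end{equation}
Then a sign change does occur, say at $w_1$, and
\[
\langle\dot u\rangle=\E_\beta[(\eta-\psi)\dot u]\geq\frac{\dot u(w_1)}{\omega(w_1)}\langle\omega\rangle>0,
\]
as required.

To find $\omega$, note that $G(\beta)=\E_\beta[F(W)]$ has a negative minimum at our $\beta$. Its gradient vanishes there and its Laplacian is nonnegative. One more use of Stein's identity gives
\begin{equation}\label{maxp}
2\E_\beta[WF'(W)]=\beta^\top\nabla G+\nabla^2G\geq0.
\end{equation}
Substituting $F=pg-wg^2-2wu'$ verifies the two identities
\begin{equation}\label{ids}
\langle wu'\rangle=\tfrac12\E_\beta[WF'+Wg^2],\qquad
\langle u\rangle=\E_\beta[\phi-p/2]+\tfrac12\E_\beta[F-Wg^2];
\end{equation}
in both, the integrand agrees pointwise with the last one in \eqref{pair}.

\smallskip
[{\bfseries Case of \eqref{beta}, or of \eqref{hc} with $\bm{c\leq0}$}]
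Take $\omega=wu'$. By \eqref{maxp} and \eqref{ids}, $\langle\omega\rangle>0$. Since $T$ is convex, Part 2 of Lemma \ref{lem:tp} with $T_1=\kappa$ shows that $\dot u/u'$ is nonincreasing. Hence so is $\dot u/\omega$.

\smallskip
[{\bfseries Case of \eqref{hc} with $\bm{0<c\leq11}$}]
Take $\omega=\psi'=u+wu'$. By \eqref{maxp}, \eqref{ids}, the inequality $\E_\beta[F]<0$ and Lemma \ref{lem:W} below,
\[
\langle\omega\rangle\geq\E_\beta[\phi-p/2+F/2]\geq\E_\beta[\phi-p/2+F]>0.
\]
An integration by parts in $\kappa$ gives $\psi=w\E_w[1-\kappa]=-\E_w[T_1]$, where
\[
T_1=-(q-1)\frac{1-\kappa}{\kappa}+\frac12+\frac{c(1-\kappa)}{1+c\kappa}.
\]
Thus $\psi'=\Cov_w(\kappa,T_1)$. The ratio $T_1'/T'=(q-1)(c+1/\kappa)^2-c(1+c)$ is positive and decreasing on $(0,1)$. Part 2 of Lemma \ref{lem:tp} now gives the second half of \eqref{goal}.
\end{proof}

We used the next two lemmas, which are proved in Appendices \ref{app:tp} and \ref{app:barrier}.

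\begin{lemma}\label{lem:tp}
\begin{enumerate}
\item The function $\eta(w)/w$ is nonincreasing and tends to $0$.
\item Let $T,T_1$ be differentiable on $(0,1)$ and integrable under the posterior. If $T_1'>0$ and $T'/T_1'$ is nondecreasing, then $\Cov_w(\kappa,T)/\Cov_w(\kappa,T_1)$ is nonincreasing in $w$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:W}
Under \eqref{hc} with $p\geq5$ and $0\leq c\leq11$, we have $\phi-p/2+F>0$ for all $w>0$.
\end{lemma}

The comparison theorem has the following consequence for the beta priors.

\begin{theorem}\label{thm:beta}
The generalized Bayes estimator under \eqref{beta} is not minimax if $a>p/2-2$. If $a\leq p/2-2$, there is $b_*(p,a)\in(0,1]$ such that it is minimax if and only if $b\geq b_*(p,a)$. The threshold equals $1$ if and only if $a=p/2-2$. For fixed $a$, $\log\{1/b_*(p,a)\}$ has the expansion \eqref{asy}.
\end{theorem}

\begin{proof}
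The first claim is in Part 2 of Lemma \ref{lem:tail}. Let $q\leq p-2$. For $b=1$, $\phi$ is the mean of a gamma variable of shape $q$ conditioned to be below $w$. So $\phi<q$ and $\phi'\geq0$, and \eqref{wF} gives $F>0$. The set of $b$ giving minimaxity is therefore nonempty. It is closed and bounded away from $0$ by Lemma \ref{lem:tail}, and it is a half-line by Theorem \ref{thm:comp}. If $q<p-2$, Part 3 of Lemma \ref{lem:tail} gives $b_*<1$. If $q=p-2$, Part 2 with $h_1=1-b$ gives $b_*=1$. The expansion is proved in Section \ref{sec:asy}.
\end{proof}

\section{Existence of the critical scale (Proof of Theorem \ref{thm:main})}\label{sec:main}
Here $q=(p+1)/2$.

\smallskip
[{\bfseries Case $\bm{p\leq4}$}]
We have $q>p-2$, so Part 2 of Lemma \ref{lem:tail} applies for every $s$.

\smallskip
[{\bfseries Case $\bm{p\geq5}$}]
By Lemma \ref{lem:pos} below, every $s$ with $s^2\geq12$ gives minimaxity. By Theorem \ref{thm:comp}, minimaxity at a smaller $s$ implies minimaxity at every scale between $s$ and $\sqrt{12}$. The scales giving minimaxity thus form a half-line, which is closed and bounded away from $0$ by Lemma \ref{lem:tail}. This proves Part 2, with $s_p^2\leq12$.

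If $p=5$ and $s^2=3/2$, then $q=p-2$ and
\[
h(\kappa)=\frac{(1-\kappa)^{-1/2}}{1+\kappa/2}=1+\frac38\kappa^2+O(\kappa^3).
\]
Part 2 of Lemma \ref{lem:tail} gives $s_5^2>3/2$. If $p\geq6$, then $q<p-2$, and Lemmas \ref{lem:pos} and \ref{lem:six} give $R(\beta)<p$ for all $\beta$ at $s=1$. Part 3 of Lemma \ref{lem:tail} gives $s_p<1$. \qed

\medskip
The two lemmas just used are proved in Appendices \ref{app:pos} and \ref{app:six}.

\begin{lemma}\label{lem:pos}
Under \eqref{hc}, $\Delta(w)>0$ for all $w\geq0$ if $p\geq7$ and $c\geq0$, and also if $p\in\{5,6\}$ and $c\geq11$.
\end{lemma}

\begin{lemma}\label{lem:six}
Under \eqref{hc} with $p=6$ and $c=0$, we have $\E_\beta[F(W)]>0$ for all $\beta$.
\end{lemma}

Having a whole half-line of scales also yields a result on prediction.

\begin{corollary}
Let $p\geq5$, $s\geq s_p$ and $v>0$. For predicting an independent $\mathcal N_p(\beta,vI_p)$ observation under Kullback--Leibler loss, the Bayesian predictive density under \eqref{hc} is minimax.
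\end{corollary}

\begin{proof}
The predictive density based on the flat prior is minimax \citep{LB}. By \citet{GLX} and \citet[Theorem 1]{BGX}, its risk exceeds that of ours by
$\frac12\int_{v/(1+v)}^1\nu^{-2}\{p\nu-R^{(\nu)}(\beta)\}\rd\nu$,
where $R^{(\nu)}$ is the quadratic risk of the posterior mean for data with covariance $\nu I_p$. After rescaling, $R^{(\nu)}(\beta)/\nu$ is a value of the risk \eqref{risk} at scale $s/\sqrt\nu\geq s_p$. So the integrand is nonnegative.
\end{proof}

\section{The critical scale in high dimensions (Proof of Theorem \ref{thm:asy})}\label{sec:asy}
We treat both priors together, with $a$ fixed. Fix $\gamma\neq0$ and put
\[
\zeta=\Bigl(\log\frac{e^2p}{48\pi}+\gamma\Bigr)^{1/2},\qquad w_0=p+\zeta\sqrt{3p/2},\qquad \ell(w)=w-q\log w+\log\Gamma(q).
\]
Set $s$, or $b$, equal to $\varepsilon=e^{-\ell(w_0)}$. Stirling's formula gives
\[
\log(1/\varepsilon)=\tfrac12(1-\log2)p+\zeta\sqrt{3p/8}+O(\log p).
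\]
Since a threshold exists, it suffices to show that for large $p$ the estimator is minimax if $\gamma<0$ and is not minimax if $\gamma>0$. Let $w_\pm=w_0\pm p^{1/4}$ and $\theta=\|\beta\|^2$. Lemma \ref{lem:jump} below and \eqref{wF} give, uniformly in $w\geq w_+$,
\begin{equation}\label{above}
\phi=\{1+o(1)\}q,\qquad wF=\{1+o(1)\}q^2.
\end{equation}
Call an event negligible if its probability is $O(p^{-k})$ for every $k$. When $\theta\leq2p$, such an event contributes $o(1)$ to the risk, by the Cauchy--Schwarz inequality.

\smallskip
[{\bfseries Case $\bm{\theta\geq p+p^{2/3}}$}]
The Chernoff bound $\Pr(2W\leq p+\theta-r)\leq\exp\{-r^2/(4p+8\theta)\}$ gives $\Pr(W<w_+)\leq\exp\{-(\theta-p)^2/(48\theta)\}=o(\theta^{-2})$, uniformly. Always $F\geq-2w$. By \eqref{above} and the Cauchy--Schwarz inequality,
\[
\E_\beta[F]\geq\frac{q^2\Pr(W\geq w_+)^2}{2\E_\beta[W]}-2w_+\Pr(W<w_+)>0.
\]

[{\bfseries Case $\bm{\theta\leq p-p^{2/3}}$}]
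The event $W>w_-$ is negligible, so Lemma \ref{lem:jump} gives $R=\theta+o(1)<p$.

\smallskip
[{\bfseries Case $\bm{|\theta-p|\leq p^{2/3}}$}]
The loss is $\theta-V$, where $V=2uY^\top\beta-2Wu^2$. Outside a negligible event, both $Y^\top\beta$ and $W$ are $\{1+o(1)\}p$. Then $u\leq1/2+o(1)$ by \eqref{above} and the monotonicity of $u$, so $0\leq V\leq\{1+o(1)\}p/2$. Moreover, $V=\{1+o(1)\}p/2$ if $W\geq w_+$, and $V=o(1)$ if $W\leq w_-$. Therefore
\begin{equation}\label{sand}
\{1-o(1)\}\frac p2\Pr(W\geq w_+)-o(1)\leq\theta-R\leq\{1+o(1)\}\frac p2\Pr(W>w_-)+o(1).
\end{equation}
Rotate $\beta$ so that its coordinates are equal. Then $2W$ is a sum of $p$ independent and identically distributed terms whose third moments are bounded, and its variance is $\sigma^2=2p+4\theta$. The nonuniform Berry--Esseen bound of \citet{Nagaev} states that
\[
\bigl|\Pr(2W>p+\theta+\sigma r)-\{1-\Phi(r)\}\bigr|\leq Cp^{-1/2}(1+|r|)^{-3}.
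\]
Write $\theta=p+\sqrt{6p}\,\tau/\zeta$. For $|\tau|\leq\zeta$, both $w_\pm$ correspond to $r=\zeta-\tau/\zeta+o(1/\zeta)$. Using $1-\Phi(r)\sim\Phi'(r)/r$ and $\Phi'(\zeta)=\sqrt{24/p}\,e^{-1-\gamma/2}$, we obtain, uniformly in this range,
\begin{equation}\label{local}
R-p=\frac{\sqrt{6p}}{\zeta}\Bigl[\tau-\{1+o(1)\}\exp\Bigl(\tau-1-\frac\gamma2-\frac{\tau^2}{2\zeta^2}\Bigr)+o(1)\Bigr].
\end{equation}
If $\gamma>0$, the choice $\tau=1$ gives $R>p$.

Let $\gamma<0$. For $\tau\leq-1$, \eqref{sand} gives $R\leq\theta+o(1)<p$. The bracket in \eqref{local} is negative on $-1\leq\tau\leq10$ because $e^{\tau-1}\geq\tau$, and on $10\leq\tau\leq\zeta$ because $e^{\tau-3/2}>2\tau$. For $\zeta\leq\tau\leq2\zeta^2$, we use that $\Pr(W\geq w_+)$ increases with $\theta$. The left side of \eqref{sand} is then at least a constant times $\sqrt p\,e^\zeta/\zeta$, which exceeds $\theta-p=O(\zeta\sqrt p)$. For $\tau\geq2\zeta^2$, we have $\Pr(W\geq w_+)\geq1/2$, while $\theta-p\leq p^{2/3}$. Hence $R<p$ throughout. \qed

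\medskip
The following lemma is proved in Appendix \ref{app:jump}.

\begin{lemma}\label{lem:jump}
As $p\to\infty$, $u(w_-)=O(p\exp(-p^{1/4}/3))$ and $\sup_{w\geq w_+}\E_w[(w\kappa/q-1)^2]\to0$.
\end{lemma}

\appendix
\section{Proof of Lemma \ref{lem:tail}}\label{app:tail}
Let $h(\kappa)=1+h_k\kappa^k+O(\kappa^{k+1})$, and write $(q)_k=\Gamma(q+k)/\Gamma(q)$. Watson's lemma and the last form in \eqref{wF} give
\[
wF=q(p-2-q)-k(2q+2k+2-p)(q)_k\,h_k\,w^{-k}+O(w^{-k-1})\qquad(w\to\infty).
\]
With $k=1$, this holds locally uniformly in $t$. In particular, $F$ is bounded and tends to $0$, which gives Part 1. If $F(w)\sim Cw^{-j}$ with $C\neq0$, then $\E_\beta[F(W)]\sim C(\|\beta\|^2/2)^{-j}$, since $W$ concentrates around $\|\beta\|^2/2$ with an exponentially small lower tail. This gives Part 2. For Part 3, it gives $R_t<p$ outside a fixed ball for all $t$ near $t_0$, and continuity handles the ball.

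As $s$ or $b$ tends to $0$, $\int\kappa^{q-1}he^{-w\kappa}\rd\kappa$ diverges, while $\int(1-\kappa)\kappa^{q-1}h\,\rd\kappa$ stays bounded. Hence $u(w)\to0$ and $R(\beta)\to\|\beta\|^2$. Taking $\|\beta\|^2>p$ gives Part 4.

\section{Proof of Lemma \ref{lem:tp}}\label{app:tp}
[Part 1] Let $U$ be uniform on the unit sphere. Then $S(r)=\E[\exp(r\beta^\top U)]$ satisfies $S(\sqrt{2w})=\sum_k a_k$, where $a_k=(\mu w)^k/\{k!\,(p/2)_k\}$ and $\mu=\|\beta\|^2/2$. With $r=\sqrt{2w}$,
\[
\frac{\eta(w)}{w}=\frac{rS'(r)}{2wS(r)}=\frac{\sum_k ka_k}{w\sum_k a_k}=\mu\,\frac{\sum_k a_k/(p/2+k)}{\sum_k a_k}.
\]
If $\mu>0$, the normalized weights $a_k$ have monotone likelihood ratio in $w$ and escape to infinity, which proves the claim. If $\mu=0$, then $\eta=0$.

[Part 2] Fix $w$, let $\rho$ be the value of the ratio, and choose the constant $\rho_0$ so that $V=T-\rho T_1-\rho_0$ has $\E_w[V]=0$. Then $\E_w[\kappa V]=0$ as well. Since $V$ is first nonincreasing and then nondecreasing, $\{V<0\}$ is an interval, and $(\kappa-\kappa_1)(\kappa-\kappa_2)V\geq0$ for some $\kappa_1,\kappa_2$. Hence $\E_w[(\kappa-g)^2V]\geq0$. The derivative of the ratio at $w$ is $-\E_w[(\kappa-g)^2V]/\Cov_w(\kappa,T_1)\leq0$.

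\section{A bound for $\delta$ and proof of Lemma \ref{lem:W}}\label{app:barrier}
In this and the next appendix, the prior is \eqref{hc} with $p\geq5$ and $c\geq0$. Put
\[
x=\frac ug,\qquad z=wu^2=\frac{\phi x^2}{1+x},\qquad \xi=\frac1u\,\E_w\Bigl[\frac{c\kappa(1-\kappa)}{1+c\kappa}\Bigr]\in[0,1).
\]
Integration by parts gives $w\E_w[\kappa(1-\kappa)]=(q-\xi)u-g/2$. Since $\E_w[\kappa(1-\kappa)]=gu-u'$, this says
\begin{equation}\label{ric}
\phi=q-\xi+(\delta-1/2)/x.
\end{equation}
The function $\xi$ is the mean of the nondecreasing function $c\kappa/(1+c\kappa)$ under the posterior weighted by $1-\kappa$. Hence $\xi'\leq0$. For $c>0$, differentiation gives $(u\xi)'=u'-gu+u\xi(g+1/c)$, that is,
\begin{equation}\label{xi}
xw\xi'=(1-\xi)\delta-\psi\Lambda,\qquad \Lambda=1-\xi-\xi(1+x)/c.
\end{equation}
So $\Lambda>0$. Consequently $\xi\leq c/(c+1+x)$, which also holds for $c=0$. Differentiating \eqref{ric}, with $wx'=\delta(1+x)$, gives
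\begin{equation}\label{dde}
w\delta'=\delta(\delta-1/2)/u+\psi(1-\delta)+xw\xi'.
\end{equation}

Let $\bar\delta(z)$ be the inverse function of $d\mapsto d(1+d)^2/2$ for $0\leq z\leq2$, and let
\[
\bar\delta(z)=\frac65-\frac{(21-5z)^2}{605}\quad\Bigl(2\leq z\leq\frac{21}5\Bigr),\qquad
\bar\delta(z)=\frac65\quad\Bigl(z\geq\frac{21}5\Bigr).
\]
This function is continuous and nondecreasing.

\begin{lemma}\label{lem:bar}
We have $\delta\leq\bar\delta(z)$. In particular, $\delta\leq6/5$ and $z\geq2\min(\delta,1)^2$.
\end{lemma}

\begin{proof}
We use $z$ as the variable. Since $wz'=z(u+2\delta g)/u$ and $\xi'\leq0$, \eqref{dde} yields
\[
\frac{\rd\delta}{\rd z}\leq H(z,\delta),\qquad H(z,d)=\frac{d(d-1/2)+z(1-d)}{z(u+2dg)}.
\]
Letting $w\to0$ shows that $\lim z/\delta\geq1/2+u(0)$. As $\bar\delta(z)\sim2z$, the bound holds for small $z$. By Gronwall's inequality, it is enough to check that $H(z,d)\leq\bar\delta'(z)$ with $d=\bar\delta(z)$, at those points where $\delta>d$. If $d\geq1/2$ at such a point, then \eqref{ric} gives $\phi\geq2$, and so
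\begin{equation}\label{zg}
zg=\phi u^2\geq2u^2.
\end{equation}

For $z<2$, substituting $z=d(1+d)^2/2$ turns the required inequality into
\[
2(1+d)(2d-1)u\leq d\{(2d-1)^2+3d^3\}.
\]
This is clear for $d\leq1/2$. For $d>1/2$, \eqref{zg} gives $u^2/(1-u)\leq z/2\leq(1+d)^2/\{3(2-d)\}$, whence $u\leq(1+d)/3$. It remains to see that $9d^4+8d^3-18d^2+3d+2\geq0$. With $v=d-2/3\geq-1/6$, this polynomial is
\[
\tfrac4{27}+\tfrac13v+22v^2+32v^3+9v^4\geq\tfrac4{27}+\tfrac13v+16v^2>0.
\]

For $2<z<21/5$, put $v=(21-5z)/11\in(0,1)$, so that $d=(6-v^2)/5$ and $\bar\delta'=2v/11$. We have $zg\geq3/4$: this is clear if $g\geq3/8$, and follows from \eqref{zg} otherwise. The denominator of $H$ is thus at least $z+3/4$, and
\[
\frac{2v}{11}\Bigl(z+\frac34\Bigr)-d\Bigl(d-\frac12\Bigr)-z(1-d)=v(1-v)(0.46-0.4v+0.04v^2)\geq0.
\]
For $z>21/5$, the numerator of $H$ is $(21-5z)/25<0$.
\end{proof}

[Lemma \ref{lem:W}] By \eqref{ric}, Lemma \ref{lem:bar} and the bound $\xi\leq11/(12+x)$,
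\[
\phi-\frac p2+F=g\Bigl\{x\Bigl(\frac12-\xi\Bigr)+\frac{p-1}2-\delta\Bigr\}\geq g\,\frac{x^2-8.4x+19.2}{2(x+12)}>0.
\]

\section{Proof of Lemma \ref{lem:pos}}\label{app:pos}
We have $\Delta(0)=p$. Suppose that $\Delta$ has a zero, and consider the first one. There, by \eqref{ric},
\begin{equation}\label{zero}
2\delta+\frac{\delta-1/2}{x}=\frac{p-1}2+\xi,\qquad z=\frac{(p-2\delta)x^2}{1+x}.
\end{equation}

[Case $p\geq7$] As $\xi\geq0$ and $\delta\leq6/5$, we get $\delta>1/2$ and $x\leq(2\delta-1)/(p-1-4\delta)$. Therefore
\[
z\leq\frac{(p-2\delta)(2\delta-1)^2}{(p-1-4\delta)(p-2-2\delta)}\leq\frac{(7-2\delta)(2\delta-1)^2}{(6-4\delta)(5-2\delta)},
\]
and the last expression increases with $\delta$. It is less than $2\delta^2$ for $\delta\leq1$, less than $2$ for $\delta\leq1.14$, and less than $2.9$ for $\delta\leq6/5$. Since $\bar\delta(2.9)<1.14$, Lemma \ref{lem:bar} is contradicted in each range.

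\smallskip
[Case $p=5,6$ and $c\geq11$] From \eqref{ric}--\eqref{dde},
\[
-w\Delta'=\phi-\delta\Delta+2\psi(1-\delta-\Lambda).
\]
At the first zero this is nonnegative, so $\delta-1/(2x)\leq1-\Lambda$. Now $1-\Lambda<1$ and $1-\Lambda\leq\xi(12+x)/11$. Inserting the resulting lower bound for $\xi$ into \eqref{zero}, we find
\begin{equation}\label{dp}
\frac{(p-1)x(x+12)+x+1}{4(x+1)(x+6)}\leq\delta<1+\frac1{2x}.
\end{equation}

Suppose first that $x\leq6/5$. Since $u=x/(1+x)$, \eqref{dp} gives $\delta\geq\mu u$, with $\mu=13/7$ for $p=5$ and $\mu=2.32$ for $p=6$. Hence
\[
z=\frac{(p-2\delta)u^2}{1-u}\leq\delta^2\,\frac{p-2\delta}{\mu(\mu-\delta)}.
\]
The last fraction increases with $\delta$ and is less than $2$ at $\delta=1$, so Lemma \ref{lem:bar} excludes $\delta\leq1$. If $\delta>1$, then $z<2$, which is again excluded. Indeed, for $p=5$ we have $z\leq3x^2/(1+x)<2$, and for $p=6$ the displayed bound is less than $2$ at $\delta=6/5$.

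Now let $x>6/5$. For $p=6$, \eqref{dp} gives $\delta>6/5$, because $x^2+137x>139$. For $p=5$, \eqref{dp} gives $\delta>1$ and $19x^2-37x-12<0$. So $z\geq2$ and $x<9/4$. By \eqref{zero} and \eqref{dp},
\[
z\leq\frac{x^2(6x^2+21x+59)}{2(x+1)^2(x+6)}\leq2x-0.45.
\]
The last step holds because $-2x^4+10.1x^3-14.2x^2+12.3x-5.4$ is positive at $6/5$ and increasing on $[6/5,9/4]$. Lemma \ref{lem:bar} and \eqref{dp} now give
\[
\frac{(2.325-x)^2}{6.05}\leq\frac65-\delta\leq\frac{4x^2-77x+139}{20(x+1)(x+6)}.
\]
The last denominator is at least $316.8>52\times6.05$. Hence $48x^2-164.8x+142.0925\leq0$. This is impossible, as the discriminant is negative.

\section{Proof of Lemma \ref{lem:six}}\label{app:six}
We bound $F$ from below and then show that its positive part outweighs its negative part. Put $\chi=\phi-7/2$ and $D=wF$. By \eqref{ric} with $\xi=0$, and by \eqref{wF},
\begin{gather}
w\chi'=\tfrac74-(w-4)\chi+\chi^2,\label{chi}\\
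D=\tfrac{21}4-(2w-5)\chi+\chi^2=\psi^2+2\psi+w(5-w).\label{D}
\end{gather}
In particular, $D>0$ on $(0,5]$.

\smallskip
[The value at $w=8$] Expanding $e^{w(1-\kappa)}$ in a power series gives $\psi(8)=\sum_j jt_j/\sum_j t_j$, where $t_0=1$ and $t_{j+1}=t_j(8j+4)/\{(j+1)(j+4)\}$. Truncation lowers this mean. The sums over $j\leq15$ satisfy $\sum jt_j>40.52$ and $\sum t_j<9.951$. Thus $\psi(8)>4.07$, that is, $\chi(8)<0.43$.

\smallskip
[The range $3.8\leq w\leq8$] Put $v=8-w$ and $\bar\chi=0.43-v^2/20$. When $\bar\chi$ is inserted into \eqref{chi}, the right side exceeds the left by
\[
0.2149-0.37v+0.007v^2+v^2(10-v)^2/400.
\]
This is positive: bound the last term below by $0.16v^2$ on $[0,2]$ and by $0.32v$ on $[2,4.2]$. So $\chi$ can meet $\bar\chi$ only by crossing it upward. Since $\chi(8)<\bar\chi(8)$, we have $\chi<\bar\chi$ on the whole range. The middle expression in \eqref{D} decreases in $\chi$ for $\chi\leq w-5/2$, and therefore
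\begin{equation}\label{left}
D\geq0.7049+0.86v+0.507v^2-0.1v^3+0.0025v^4.
\end{equation}
This bound is positive and increasing in $v\in[0,4.2]$.

\smallskip
[The range $w\geq8$] Put $v=|w-8.5|$ and $\bar\chi=7/(4K)$, where
\[
K=4+0.27v^2\ \text{ on }[8,8.5],\qquad K=4+v^2/8\ \text{ on }[8.5,12.5],\qquad K=w-6.5\ \text{ on }[12.5,\infty).
\]
Then $\bar\chi(8)>0.43$. By \eqref{chi}, we have $\chi\leq\bar\chi$ provided that $K(w-4-K)-wK'-7/4>0$. On the first piece this quantity is at least $0.25-0.3v$. On the second it equals
\[
\frac14+v\Bigl(\frac{15}8-\frac{11v}{16}+\frac{v^2}8-\frac{v^3}{64}\Bigr),
\]
where the bracket decreases to $1/8$ at $v=4$. On the third it equals $1.5w-18$. So it is positive throughout, and \eqref{D} gives
\begin{align}
D&\geq5.4414-\tfrac7{16}(2w-5)&&(w\geq8),\label{mid1}\\
D&\geq5.109-\frac{14(11.25+2v)}{32+v^2}\geq-0.85&&(8.5\leq w\leq12.5),\label{mid2}\\
D&\geq\frac74-\frac{14}K+\frac{49}{16K^2}&&(w\geq12.5).\label{right}
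\end{align}
Here \eqref{mid1} uses $\bar\chi\leq7/16$. In \eqref{mid2} we used $\bar\chi^2\geq3\bar\chi/4-9/64$ and $5.959v^2-28v+33.188>0$. The bound \eqref{right} increases with $w$.

\smallskip
[Averaging] Regard $D$ as a function of $r=\sqrt{2w}$. The bounds above show that $D>0$ for $r\notin J=[4.17,5.35]$. Write $D_\pm=D(r\pm1.4)$. On $J$, \eqref{left}--\eqref{right} give the following table; each monotone bound is evaluated at the unfavorable endpoint.
\[
\begin{array}{c|ccccc}
r&[4.17,4.35]&[4.35,4.6]&[4.6,4.85]&[4.85,5]&[5,5.35]\\\hline
-D\leq&0.65&0.85&0.85&0.85&0.50\\
D_-\geq&6.17&5.16&3.77&2.84&0.89\\
D_+\geq&0.23&0.38&0.55&0.69&0.76
\end{array}
\]
In every column, $-D\leq\frac58\sqrt{D_-D_+}$.

Now $\E_\beta[F(W)]$ is a positive multiple of $\int_0^\infty D(r)k(r)\rd r$, where $k(r)=r^3e^{-r^2/2}S(r)$ and $S$ is defined in Appendix \ref{app:tp}. Being a moment generating function, $S$ is log-convex. Hence, for $r\in J$,
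\[
D_-k(r-1.4)+D_+k(r+1.4)\geq2e^{-0.98}\Bigl(1-\frac{1.96}{r^2}\Bigr)^{3/2}\sqrt{D_-D_+}\,k(r)\geq\frac58\sqrt{D_-D_+}\,k(r)\geq-D(r)k(r).
\]
The intervals $J-1.4$, $J$ and $J+1.4$ are disjoint, so the integral over their union is nonnegative. The integrand is positive elsewhere, and the lemma follows.

\section{Proof of Lemma \ref{lem:jump}}\label{app:jump}
For large $p$, both priors satisfy
\[
1\leq h(\kappa)\leq(1-\kappa)^{-3/2},\qquad \int_0^1h\,\rd\kappa\leq\frac4\varepsilon,\qquad \int_{1-1/p}^1h\,\rd\kappa\geq\frac1{2\varepsilon}.
\]
For \eqref{hc}, these follow from $\max(1-\kappa,s^2)\leq1+c\kappa\leq\min(1,1-\kappa+s^2)$. Also, $\ell'(w)\geq1/3$ for $w\geq w_-$. Let $m=\int_0^1\kappa^{q-1}he^{-w\kappa}\rd\kappa$, and let $C$ denote constants that do not depend on $p$ or $w$.

At $w=w_-$, we have $m\geq e^{-w}/(C\varepsilon)$ and $um\leq2\max_\kappa\kappa^{q-1}e^{-w\kappa}\leq2\Gamma(q)w^{1-q}$. Hence $u(w_-)\leq Cw_-e^{\ell(w_-)-\ell(w_0)}$, which is the first claim.

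For $w\geq w_+$, we have $w\geq2q$, and Markov's inequality gives $m\geq\Gamma(q)w^{-q}/2$. Split the integral that defines $\E_w[(w\kappa/q-1)^2]$ at $3/4$ and $1-1/w$. On the first part $h\leq8$. On the second, $h\leq w^{3/2}$ and $\kappa^{q-1}e^{-w\kappa}$ is decreasing. On the third, $e^{-w\kappa}\leq e^{1-w}$. This gives
\[
\E_w[(w\kappa/q-1)^2]\leq\frac{16}q+Cw^{7/2}e^{-\ell(3w/4)}+Cw^2e^{-(w-w_0)/3}.
\]
By Stirling's formula, $\ell(3w/4)\geq w/C$ for $w\geq2q$ and large $p$. All three terms therefore tend to $0$, uniformly in $w\geq w_+$.

\end{document}
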